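\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rohlin Flows without Towers]{Rohlin Flows on Amalgamated Free Product Factors without Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada characterized the Rohlin property for a family of flows on an amalgamated free product factor by the faithfulness of an action of $\mathbf{R}\times\mathbf{Z}$. We give a short proof of his theorem which needs no Rohlin type lemma. The Rohlin unitaries are the phases of Gaussian random sums in a spectral subspace. The other implications of the theorem are also proved directly.
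\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give an elementary proof of Shimada's characterization of Rohlin flows on an amalgamated free product factor.

The Rohlin property for flows was introduced by Kishimoto \cite{Ksm} for $C^*$-algebras and by Kawamuro \cite{Kwm} for the hyperfinite $\mathrm{II}_1$ factor. Masuda--Tomatsu \cite{MT} classified Rohlin flows on arbitrary separable von Neumann algebras, and Shimada \cite{S} found the first examples on a non-McDuff factor. His flows are built from an ergodic transformation and a measure preserving flow commuting with it. By his main theorem (Theorem 3.3 of \cite{S}), they have the Rohlin property exactly when the resulting action of $\mathbf{R}\times\mathbf{Z}$ is faithful. The difficulty is to find approximate eigenfunctions of \emph{modulus one}. In \cite{S}, they come from the Rohlin tower theorem for continuous groups of Lind \cite{L} and Ornstein--Weiss \cite{OW}, while the other implications rest on results of Ueda \cite{U2} and Masuda--Tomatsu \cite{MT}. Two general theorems on eigenunitaries should also be mentioned. By Theorem 7.8 of \cite{MT}, a flow on a factor has the Rohlin property if it acts faithfully on the equicontinuous central sequences; to apply this, one must first construct such sequences. Recently, Houdayer--Marrakchi proved an analogue of the Connes--St\o rmer transitivity theorem, namely the approximate vanishing of $1$-cocycles when the Connes spectrum is full (Theorem 5.6 of \cite{HM}). For scalar cocycles, this is a statement about approximate eigenunitaries.

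\bigskip

We prove the whole of Shimada's theorem (Theorem \ref{main}) without any of these results. The point is that a spectral subspace of $L^2$ consists of approximate eigenfunctions and is invariant under the ergodic transformation. A Gaussian sum of translates of one of its vectors is rarely small (Lemma \ref{gauss}), so its phase is still an approximate eigenfunction (Lemma \ref{eigen}). These two lemmas replace the tower theorem together with its proof. They use only the mean ergodic theorem, and the spectral theorem and duality for $\mathbf{R}\times\mathbf{Z}$. There is no cross section, tiling, maximality argument or reindexation, and we do not have to realize the flow on points or to know that the action is essentially free.

The statement of Lemma \ref{eigen} is not new, as it follows from the tower theorem; our contribution is the proof. Its ingredients have precedents. The phase of a Gaussian sum is a standard tool for Grothendieck's inequality (see Haagerup \cite{H}). Gaussian actions were used by Connes--Weiss \cite{CW} to turn almost invariant vectors into almost invariant sets, and by Nishihara to obtain the Rohlin property for compact groups (Proposition 2.5 of \cite{N}). Showing that a spectrum is a closed group and then computing its annihilator is classical (see Connes \cite{C} and St\o rmer \cite{St}). The remaining arguments are direct verifications, in our setting, of known facts.

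\section{Preliminaries}

Here we fix the definitions and describe the central sequences of our factor. Throughout, $\omega$ is a free ultrafilter on $\mathbf{N}$.

\subsection{The Rohlin property}
\label{rohlin}

Let $M$ be a separable von Neumann algebra with a faithful normal tracial state $\tau$, and put $\|x\|_2:=\tau(x^*x)^{1/2}$. The ultrapower $M^\omega$ is the algebra of bounded sequences in $M$ modulo those with $\lim_{n\to\omega}\|x_n\|_2=0$, and the central sequence algebra is $M_\omega=M'\cap M^\omega$. A $\tau$-preserving flow $\theta$ on $M$ acts termwise on both algebras. We write $M_{\omega,\theta}$ for the set of $(x_n)\in M_\omega$ such that, for each $\epsilon>0$, some $\delta>0$ satisfies
\[ \{n\in\mathbf{N}\mid \|\theta_t(x_n)-x_n\|_2<\epsilon \text{ whenever } |t|<\delta\}\in\omega. \]

\begin{defi}\textup{(Definition 2.2 of \cite{Kwm}, Definition 4.1 of \cite{MT})}
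The flow $\theta$ has the Rohlin property if, for each $p\in\mathbf{R}$, the algebra $M_{\omega,\theta}$ contains a unitary $u$ such that $\theta_t(u)=e^{-ipt}u$ for all $t\in\mathbf{R}$.
\end{defi}

The flow is \emph{centrally free} if $\theta_t$ is free on $M_\omega$ for every $t\neq0$. This means that $y=0$ is the only element of $M_\omega$ with $y\theta_t(x)=xy$ for all $x\in M_\omega$.

For $\phi\in L^1(\mathbf{R})$, put $\theta_\phi:=\int\phi(t)\theta_t\,dt$ and $\hat\phi(p):=\int\phi(t)e^{-ipt}\,dt$. The \emph{Connes spectrum} $\Gamma(\theta)$ is the set of $p\in\mathbf{R}$ such that $\hat\phi(p)=0$ whenever $\theta_\phi$ vanishes on $eMe$ for some nonzero $\theta$-invariant projection $e$. It is \emph{full} if $\Gamma(\theta)=\mathbf{R}$.

The crossed product $M\rtimes_\theta\mathbf{R}\subset M\mathbin{\bar\otimes}B(L^2(\mathbf{R}))$ acts on $L^2(\mathbf{R},L^2(M))$. It is generated by the translations and by the copy $\pi(M)$ of $M$, where $(\pi(x)\xi)(s)=\theta_{-s}(x)\xi(s)$. The unitaries $(V_p\xi)(s)=e^{ips}\xi(s)$ implement the dual action, whose fixed point algebra is $\pi(M)$ (Theorem X.2.3 of Takesaki \cite{T}).

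\subsection{Amalgamated free products}

From now on, $D=L^\infty(X,\mu)$, where $(X,\mu)$ is a diffuse standard probability space, and $\alpha$ is an automorphism of $D$ generating a free ergodic $\mu$-preserving action of $\mathbf{Z}$. Let both generators $a$, $b$ of $\mathbf{F}_2$ act on $D$ by $\alpha$, and set
\[ M:=D\rtimes_{\alpha*\alpha}\mathbf{F}_2. \]
We denote the canonical unitaries by $\lambda_w$ $(w\in\mathbf{F}_2)$, the expectation onto $D$ by $E$, and the trace $\mu\circ E$ by $\tau$. The algebras $(D\cup\{\lambda_a\})''$ and $(D\cup\{\lambda_b\})''$ are copies of $A:=D\rtimes_\alpha\mathbf{Z}$ which generate $M$ and are free over $D$. Thus $M=A*_DA$.

The next lemma is a special case of Theorem 8 of Ueda \cite{U2}. For this crossed product, the classical argument of Murray--von Neumann \cite{MvN} and Effros \cite{E} is enough (see also Choda \cite{Ch}).

\begin{lemm}
\label{central}
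The algebra $M$ is a factor and $M_\omega\subset D^\omega$. In particular, $M_\omega$ is abelian, so $M$ is not McDuff.
\end{lemm}

\begin{proof}
For $S\subset\mathbf{F}_2$, let $Q_S$ be the projection of $L^2(M)$ onto $\bigoplus_{w\in S}L^2(D)\lambda_w$. Given $(x_n)\in M_\omega$, define a finite, finitely additive measure on $\mathbf{F}_2$ by $m(S):=\lim_{n\to\omega}\|Q_Sx_n\|_2^2$. It is conjugation invariant, because $\|Q_Sx_n\|_2=\|Q_{wSw^{-1}}(\lambda_wx_n\lambda_w^*)\|_2$.

Let $S$ be the set of reduced words beginning with $a^{\pm1}$. The words in $b^kSb^{-k}$ begin with $b^ka^{\pm1}$, so these sets $(k\geq0)$ are pairwise disjoint, and $m(S)=0$. Exchanging $a$ and $b$, we obtain
\[ \lim_{n\to\omega}\|x_n-E(x_n)\|_2^2=m(\mathbf{F}_2\setminus\{1\})=0. \]
Hence $M_\omega\subset D^\omega$. Taking constant sequences, we see that the center of $M$ consists of $\alpha$-invariant elements of $D$, which are scalars.
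\end{proof}

\section{Construction of Rohlin flows}

We begin with the flows in question. Let $\theta$ be a $\mu$-preserving flow on $D$ which commutes with $\alpha$. Let $c^1$, $c^2$ be $\theta$-cocycles, that is, strongly continuous maps $\mathbf{R}\to U(D)$ with $c^i_{s+t}=c^i_s\theta_s(c^i_t)$.

\begin{lemm}\textup{(Lemma 3.1 of Shimada \cite{S}; see also Theorem 2.6 of Ueda \cite{U1})}
\label{ext}
The formulas $\theta_t(\lambda_a)=c^1_t\lambda_a$ and $\theta_t(\lambda_b)=c^2_t\lambda_b$ extend $\theta$ to a $\tau$-preserving flow on $M$.
\end{lemm}

\begin{proof}
For fixed $t$, let $w\mapsto v_w$ be the homomorphism $\mathbf{F}_2\to U(M)$ with $v_a=c^1_t\lambda_a$ and $v_b=c^2_t\lambda_b$. Then $v_w\in U(D)\lambda_w$, so $v_w\theta_t(x)v_w^*=\theta_t(\lambda_wx\lambda_w^*)$ for $x\in D$. Therefore $\sum x_w\lambda_w\mapsto\sum\theta_t(x_w)v_w$ is a $\tau$-preserving $*$-automorphism of the algebraic crossed product, and it extends to $M$. The group law and the $\|\cdot\|_2$-continuity in $t$ hold on $D$, $\lambda_a$ and $\lambda_b$, and hence on $M$.
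\end{proof}

Put $G:=\mathbf{R}\times\mathbf{Z}$, and define an action $\gamma$ of $G$ on $D$ by
\[ \gamma_{(t,n)}:=(\theta_t|_D)\circ\alpha^n. \]
Each $\gamma_g$ extends to all measurable functions on $X$ and commutes with the Borel functional calculus. On $L^2(X,\mu)$, we get a strongly continuous unitary representation of $G$.

The following two lemmas take the place of the tower theorem.

\begin{lemm}
\label{gauss}
Let $H$ be a nonzero $\alpha$-invariant linear subspace of $L^2(X,\mu)$, and let $\delta>0$. Then some $F\in H$ satisfies
\begin{equation}
\label{small}
\mu(\{|F|^2<\delta\})+\delta\|F\|_2^2<2\delta.
\end{equation}
\end{lemm}

\begin{proof}
Take a unit vector $f\in H$ and independent standard complex Gaussian variables $z_1,\dots,z_N$, so that $\mathrm{Prob}(|z_k|^2<r)=1-e^{-r}$. Set
\[ F:=\frac1{\sqrt N}\sum_{k=1}^Nz_k\,\alpha^k(f)\in H,\qquad h_N:=\frac1N\sum_{k=1}^N\alpha^k(|f|^2). \]
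For fixed $x\in X$, the random variable $F(x)$ has the same distribution as $h_N(x)^{1/2}z_1$. Since $\int h_N\,d\mu=1$, Fubini's theorem shows that the left side of \eqref{small} has expectation
\[ \int_X\bigl(1-e^{-\delta/h_N}\bigr)\,d\mu+\delta, \]
where the integrand is $1$ on $\{h_N=0\}$. The integrand is a bounded continuous function of $h_N$, and $h_N\to1$ in $L^1$ by the mean ergodic theorem. So the expectation tends to $1-e^{-\delta}+\delta<2\delta$. Hence, for large $N$, some choice of $z_1,\dots,z_N$ satisfies \eqref{small}.
\end{proof}

Put $\sgn z:=z/|z|$ for $z\in\mathbf{C}\setminus\{0\}$, and $\sgn0:=1$. For all $z,z'\in\mathbf{C}$, we have
\begin{equation}
\label{sgn}
|z|\,|\sgn z'-\sgn z|\leq\bigl||z|-|z'|\bigr|+|z'-z|\leq2|z'-z|.
\end{equation}

\begin{lemm}
\label{eigen}
Suppose that $\gamma$ is faithful, and let $\chi\in\widehat G$. Then, for every compact set $K\subset G$ and every $\epsilon>0$, there is a unitary $u\in D$ such that
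\[ \|\gamma_g(u)-\chi(g)u\|_2<\epsilon\quad\text{for all }g\in K. \]
\end{lemm}

\begin{proof}
Let $\Sigma$ be the set of characters for which the conclusion holds. Taking products and adjoints of unitaries, we see that $\Sigma$ is a subgroup of $\widehat G$. It is closed, since the topology of $\widehat G$ is that of uniform convergence on compact sets.

By the spectral theorem, $\gamma_g=\int_{\widehat G}\psi(g)\,dP(\psi)$ on $L^2(X,\mu)$ for a projection valued measure $P$. We claim that $\supp P\subset\Sigma$. Let $\chi\in\supp P$, let $K\subset G$ be compact, and let $\delta>0$. The set
\[ O:=\{\psi\in\widehat G\mid |\psi(g)-\chi(g)|<\delta\text{ for all }g\in K\} \]
is an open neighborhood of $\chi$. Hence $H:=P(O)L^2(X,\mu)$ is nonzero. It is $\alpha$-invariant, and every $F\in H$ satisfies
\[ \|\gamma_g(F)-\chi(g)F\|_2\leq\delta\|F\|_2\qquad(g\in K). \]
Choose $F\in H$ by Lemma \ref{gauss}, and set $u:=\sgn F\in U(D)$. Where $|F|^2\geq\delta$, we apply \eqref{sgn} to $z=\chi(g)F$ and $z'=\gamma_g(F)$. Elsewhere, we use $|\gamma_g(u)-\chi(g)u|\leq2$. For $g\in K$, this gives
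\begin{align*}
\|\gamma_g(u)-\chi(g)u\|_2^2
&\leq4\mu(\{|F|^2<\delta\})+\frac4\delta\|\gamma_g(F)-\chi(g)F\|_2^2\\
&\leq4\mu(\{|F|^2<\delta\})+4\delta\|F\|_2^2<8\delta.
\end{align*}
As $\delta$ is arbitrary, the claim follows.

If $\Sigma\neq\widehat G$, then Pontryagin duality gives $g\neq0$ with $\psi(g)=1$ for all $\psi\in\Sigma$. By the claim, $\gamma_g=\int\psi(g)\,dP(\psi)=\mathrm{id}$, which contradicts faithfulness.
\end{proof}

We can now prove the characterization.

\begin{theo}\textup{(Theorem 3.3 of Shimada \cite{S})}
\label{main}
Let $\theta$ be a flow on $M=A*_DA$ as in Lemma \ref{ext}. Then conditions \textup{(1)--(4)} below are equivalent, and they imply condition \textup{(5)}.

\textup{(1)} $\theta$ is a Rohlin flow.

\textup{(2)} The action $\gamma$ of $\mathbf{R}\times\mathbf{Z}$ on $D$ is faithful.

\textup{(3)} $\theta$ is centrally free.

\textup{(4)} $\theta$ is centrally free and $\Gamma(\theta)=\mathbf{R}$.

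\textup{(5)} $\pi(M)'\cap(M\rtimes_\theta\mathbf{R})=\mathbf{C}$.
\end{theo}

\begin{proof}
(1) $\Rightarrow$ (3). Given $t\neq0$, choose $p$ with $e^{-ipt}=-1$. By (1), there is a unitary $u\in M_\omega$ with $\theta_t(u)=-u$. Since $M_\omega$ is abelian, any $y\in M_\omega$ with $y\theta_t(u)=uy$ is zero.

\medskip

(3) $\Rightarrow$ (2). We argue as in \cite{S}. Suppose that $\gamma_{(t,n)}=\mathrm{id}$. For $x\in M_\omega\subset D^\omega$, we have $\theta_t(x)=\lambda_a^{-n}x\lambda_a^n=x$. So $t=0$ by (3), and then $n=0$ because $\alpha$ is free.

\medskip

(2) $\Rightarrow$ (1). Fix $p\in\mathbf{R}$. Lemma \ref{eigen}, applied to the character $(t,k)\mapsto e^{-ipt}$, gives unitaries $u_n\in D$ with
\begin{equation}
\label{un}
\|\alpha(u_n)-u_n\|_2<\frac1n,\qquad\|\theta_t(u_n)-e^{-ipt}u_n\|_2<\frac1n\quad(|t|\leq n).
\end{equation}
They commute with $D$ and, by the first inequality, asymptotically with $\lambda_a$ and $\lambda_b$. As the algebraic crossed product is $\|\cdot\|_2$-dense in $M$, we get
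\begin{equation}
\label{cent}
\lim_{n\to\infty}\|u_n^*xu_n-x\|_2=0\qquad(x\in M).
\end{equation}
By the second inequality, $\|\theta_t(u_n)-u_n\|_2<|pt|+1/n$ for $|t|\leq1$. Thus $u:=(u_n)$ is a unitary of $M_{\omega,\theta}$, and $\theta_t(u)=e^{-ipt}u$ for all $t$.

\medskip

So (1), (2) and (3) are equivalent, and (4) $\Rightarrow$ (3) is trivial. The two remaining implications hold for all Rohlin flows on factors \cite{MT}. We check them directly, keeping an arbitrary $p\in\mathbf{R}$ and the above sequence $(u_n)$.

\medskip

(2) $\Rightarrow$ (4). We only have to show that $p\in\Gamma(\theta)$. Suppose that $\theta_\phi$ vanishes on $eMe$, where $e\neq0$ is an invariant projection. Then $e\theta_\phi(u_n)e=0$. By \eqref{un} and dominated convergence,
\[ |\hat\phi(p)|\,\|eu_ne\|_2\leq\|\hat\phi(p)u_n-\theta_\phi(u_n)\|_2\to0. \]
Since $\|eu_ne\|_2\to\|e\|_2>0$ by \eqref{cent}, we have $\hat\phi(p)=0$.

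\medskip

(2) $\Rightarrow$ (5). The unitary $W_n:=(u_n^*\otimes1)\pi(u_n)$ is multiplication by the function $s\mapsto u_n^*\theta_{-s}(u_n)$. By \eqref{un} and dominated convergence, $W_n$ tends $*$-strongly to the unitary $V_p$ of subsection \ref{rohlin}. For $y\in\pi(M)'\cap(M\rtimes_\theta\mathbf{R})$, we have
\[ W_nyW_n^*=(u_n^*\otimes1)y(u_n\otimes1). \]
The matrix entries of $y$ with respect to an orthonormal basis of $L^2(\mathbf{R})$ lie in $M$, so the right side tends weakly to $y$ by \eqref{cent}. Hence $V_pyV_p^*=y$ for every $p$, and so $y\in\pi(M)$. Since $M$ is a factor, $y$ is a scalar.
\end{proof}

Condition (2) is easy to arrange, so the existence of Rohlin flows on a non-McDuff factor also follows without towers.

\begin{exam}
(Example 3.5 of Shimada \cite{S})
On $X=\mathbf{R}^2/\mathbf{Z}^2$, let $\alpha$ be the translation by $\xi=(1/\sqrt2,1/\sqrt3)$, and let $\theta_t$ be the translation by $t\eta$, where $\eta\in\mathbf{R}^2$. Then $\gamma_{(t,n)}=\mathrm{id}$ exactly when $t\eta+n\xi\in\mathbf{Z}^2$. Hence $\gamma$ is faithful if $\eta$ avoids the countably many sets $\mathbf{R}(k-n\xi)$ with $k\in\mathbf{Z}^2$, $n\in\mathbf{Z}$. For such $\eta$, every choice of the cocycles $c^1$, $c^2$ yields a Rohlin flow on $M$.
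\end{exam}

\begin{rema}
The proof of Lemma \ref{eigen} is unchanged if $\mathbf{R}$ is replaced by any second countable locally compact abelian group. Faithfulness enters only in its last line. Without it, the proof shows that $\Sigma^\perp\subset\ker\gamma$. The opposite inclusion is clear, so in general $\Sigma=(\ker\gamma)^\perp$.
\end{rema}

\end{document}
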